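\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Precessing eccentric rings]{On the steadily precessing eccentric rings for the 3-D Vlasov--Poisson system with a central mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a light collisionless gas orbiting a heavy body in $\R^3$ can be held in the shape of an eccentric ring by its own gravity. For every eccentricity $e\in(0,1)$ we construct uniformly precessing solutions of the orbit-averaged Vlasov--Poisson equation
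\begin{equation*}
\partial_\tau g=\{g,\av{U_g+\beta V}\}
\end{equation*}
which concentrate on a Kepler ellipse as their width $\eps$ tends to zero, and we compute their precession rate. The strength $|\beta|$ of the non-Keplerian potential may be as large as $c\eps^{-2}$. If $e\le0.93$ and $|\beta|\le c\log(1/\eps)$, these rings form a nonlinearly stable set. In the full Vlasov--Poisson system with small mass ratio $\eta$, they stay aligned and precess rigidly up to time $\eta^{-1-\sigma}$, where $\sigma>0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction and Main results}

This paper is concerned with a collisionless self-gravitating gas in orbit around a much heavier body. We take the gravitational constant and the central mass equal to one. Let $\eta\in(0,1]$ be the mass of the gas and $\eta f(t,x,v)$ its density in phase space. If $x\in\R^3$ is measured from the central body and $v\in\R^3$ from the centre of mass, then $f$ is a probability density satisfying
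\begin{equation}\label{VP}
\partial_tf+(v+\eta\bj_f)\cdot\nabla_xf+\Big(-\frac{x}{|x|^3}+\eta\nabla(U_f+\beta V)\Big)\cdot\nabla_vf=0,
\end{equation}
\begin{equation*}
U_f(x)=\int\frac{f(x',v')}{|x-x'|}\,dx'dv',\qquad \bj_f=\int vf\,dxdv.
\end{equation*}
The term $\eta\bj_f$ is due to the recoil of the central body. Everything below remains true if it is deleted. The given potential $-\eta\beta V(x)$, $\beta\in\R$, describes a departure from Kepler's law, such as the oblateness of a planet or the field of a galactic bulge.

For $\eta=0$ the motion is generated by $H_0=|v|^2/2-1/|x|$. Where $H_0<0$ it is periodic, with first integrals
\begin{equation*}
I=(-2H_0)^{-1/2},\qquad \bL=x\times v,\qquad \be=v\times\bL-\frac{x}{|x|}.
\end{equation*}
The orbit has semi-major axis $I^2$ and eccentricity $|\be|$, and $\be$ points to the pericentre. The vectors $\mathbf s_\pm=\bL/I\pm\be$ have length one. Hence the orbits in the shell $\Sigma=\{H_0<0,\ 1/2\le I\le2\}$, radial ones included, are the points $y=(I,\mathbf s_+,\mathbf s_-)$ of
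\begin{equation*}
Y=[1/2,2]\times S^2\times S^2\subset\R^7 .
\end{equation*}
We equip $Y$ with the image $dy=\frac\pi2I^2dI\,d\mathbf s_+d\mathbf s_-$ of Lebesgue measure. Functions on $Y$ are identified with functions on $\R^6$ that are constant on orbits and vanish outside $\Sigma$. For such functions the Poisson bracket $\{F,G\}=\nabla_xF\cdot\nabla_vG-\nabla_vF\cdot\nabla_xG$ takes the form (see, e.g., \cite{CB})
\begin{equation*}
\{F,G\}=\frac2I\sum_\pm\mathbf s_\pm\cdot(\nabla_{\mathbf s_\pm}F\times\nabla_{\mathbf s_\pm}G).
\end{equation*}
In particular, they all commute with $I$. Let $\av{\cdot}$ denote the time average over a Kepler orbit. Gauss's averaging method reduces \eqref{VP}, in the secular time $\tau=\eta t$, to the equation
\begin{equation}\label{sec}
\partial_\tau g=\{g,\Theta_g\}\ \ \text{on }Y,\qquad \Theta_g:=\av{U_g+\beta V},
\end{equation}
which is the standard model for nearly Keplerian stellar systems \cite{ST}.

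Let $\mathcal R_\phi$ be the rotation through the angle $\phi$ about $\bk=(0,0,1)$. By an ``eccentric ring'' we mean a solution $g\circ\mathcal R_{-\Omega\tau}$ of \eqref{sec} whose support is close to one non-circular ellipse. Several narrow rings of Uranus are eccentric, and so is the stellar disc around the black hole of M31. Their survival is puzzling, because neighbouring ellipses precess at different rates and should spread into an annulus. Goldreich and Tremaine \cite{GT} proposed in 1979 that self-gravity locks the apsidal lines together, and Tremaine \cite{Tr} made the same proposal for M31. The mathematical problem is to show that self-consistent, uniformly precessing states of finite eccentricity exist and are stable.

The evidence for this is extensive, but it is formal or numerical. Cold planar rings were studied in the streamline approximation in \cite{BGT,GT}; see \cite{Lo} for a review. Lithwick et al.\ \cite{LCMY} recently determined which cold planar discs carry eccentric modes to first order in the eccentricity. Warm planar models were computed in \cite{SS}, and long-lived eccentric discs were observed in the simulations \cite{JS,Ma}. The closest earlier work is that of Touma and Tremaine \cite{TT}, who considered planar orbits with a common semi-major axis. They pointed out that the averaged interaction is logarithmic, as it is for point vortices. They computed lopsided states of maximal entropy, noted that such states should be dynamically stable, and predicted that they concentrate on one ellipse as the binding energy diverges. Three-dimensional computations of this kind can be found in \cite{GLZ,TTK}.

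The rigorous stability theory near an attractive point mass has dealt with spherically symmetric solutions. Schulze \cite{Sc} constructed stable static shells. Chaturvedi and Luk \cite{CL} proved nonlinear phase mixing on bound orbits, for times slightly shorter than the secular time $\eta^{-1}$. Kepka and Widmayer \cite{KW} proved modified scattering on unbound orbits. We know of no previous proof that eccentric rings exist, or that they are stable.

Our aim is to prove both statements for narrow rings, in three dimensions and with the exact Newtonian interaction. Let $V\in C^\infty(\R^3)$ be bounded together with its derivatives. We work under either of the following assumptions.
\begin{itemize}
\item[$(a1)$] $V$ is radial, for instance $V=0$. No symmetry is imposed on the densities.
\item[$(a2)$] $V$ is invariant under all $\mathcal R_\phi$ and even in $x_3$. All densities and solutions considered are invariant under $(x_3,v_3)\mapsto(-x_3,-v_3)$.
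\end{itemize}

Some notation is needed for the statements. Fix $e\in(0,1)$, put $\ell=\sqrt{1-e^2}$, and set
\begin{equation}\label{w0}
w_0=\frac1{4\pi^2}\int_0^{2\pi}\frac{1+e^2\cos^2E}{\sqrt{1-e^2\cos^2E}}\,dE,\qquad
\omega=-\frac{dw_0}{d\ell}=\frac{\ell}{4\pi^2}\int_0^{2\pi}\frac{(3-e^2\cos^2E)\cos^2E}{(1-e^2\cos^2E)^{3/2}}\,dE .
\end{equation}
On the circle of orbits $\mathcal O=\{I=1,\ \bL=\ell\bk\}$ the value of $\av V$ depends only on $\ell$. Let $\omega_V=-d\av V/d\ell$, so that $\beta\omega_V$ is the precession rate of a test particle. Finally, put
\begin{equation*}
\Lambda=\log\frac1\eps,\qquad \delta=(\Lambda+|\beta|)^{-1/2},\qquad \Omega_0=\omega\Lambda+\beta\omega_V .
\end{equation*}

\begin{theorem}\label{thm1}
Let $e\in(0,1)$. There are $c_0,C>0$, depending only on $e$ and $V$, such that the following holds for $0<\eps\le c_0$ and $|\beta|\le c_0\eps^{-2}$. There is a nonempty compact set $\mathcal M\subset L^2(Y)$ of probability densities, invariant under all $\mathcal R_\phi$, such that every $g\in\mathcal M$ has these properties:
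\begin{itemize}
\item[(i)] $g$ is Lipschitz, and $g\circ\mathcal R_{-\Omega_g\tau}$ solves \eqref{sec} for some $\Omega_g\in\R$.
\item[(ii)] $g\le C\eps^{-5}$, and in a neighbourhood of its support
\begin{equation*}
g=\eps^{-5}\big(\Theta_g+\Omega_gL_3+Q(I)-\mu_g\big)_+
\end{equation*}
with a quadratic polynomial $Q$ and a constant $\mu_g$.
\item[(iii)] $\supp g$ lies within distance $C\eps$ of one orbit $y_g$. This orbit is a prograde ellipse in the plane $x_3=0$, with semi-major axis $1$ and with eccentricity within $C\delta$ of $e$.
\item[(iv)] The precession rate satisfies
\begin{equation*}
\Big|\Omega_g-\omega\log\frac1\eps-\beta\omega_V\Big|\le C\Big(\log\frac1\eps+|\beta|\Big)^{1/2}.
\end{equation*}
\end{itemize}
\end{theorem}

Stability will be proved among weak solutions.

\begin{definition}\label{def}
A weak solution of \eqref{sec} or \eqref{VP} is a weakly continuous curve of probability densities in $L^2$, defined on $[0,\infty)$, whose $L^2$ and $L^\infty$ norms never exceed their initial values. For \eqref{sec} we require
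\begin{equation*}
\frac{d}{d\tau}\int\varphi g\,dy=\int\{\Theta_g,\varphi\}g\,dy\qquad\text{for all }\varphi\in C^1(Y).
\end{equation*}
For \eqref{VP} we require that the equation hold in distributions on $\{x\ne0\}$, that the kinetic energy be finite, and that the total energy
$\int\big(H_0-\eta\beta V-\frac\eta2U_f\big)f\,dxdv+\frac\eta2|\bj_f|^2$
never exceed its initial value.
\end{definition}

For bounded data supported in $\Sigma$, such solutions are obtained as usual, by smoothing the Newtonian kernels and passing to the limit \cite{Ar,HH}. The required a priori bounds are those of Lemmas \ref{le1} and \ref{le12}. Our results apply to every weak solution.

Let $\mathcal Z[g]=\int(e_1+ie_2)g\,dy$, where $\be=(e_1,e_2,e_3)$. Its argument is the mean direction of the pericentres. Put $\mathcal M_0=\{g\in\mathcal M\mid\mathcal Z[g]>0\}$. Distances between densities are taken in $L^2$.

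\begin{theorem}\label{thm2}
Suppose that
\begin{equation}\label{cond}
(1-\ell)\,\omega<2w_0,
\end{equation}
which is true for $0<e\le0.93$. There are $c_1\in(0,c_0]$ and $C>0$, depending only on $e$ and $V$, such that the following holds for $0<\eps\le c_1$ and $|\beta|\le c_1\Lambda$. For all $M,\alpha>0$ there is $\alpha_0>0$ such that, for every weak solution of \eqref{sec} with $g(0)\le M$ and $\dist(g(0),\mathcal M)\le\alpha_0$, there is a continuous function $\varpi$ with
\begin{equation*}
\dist\big(g(\tau)\circ\mathcal R_{\varpi(\tau)},\mathcal M_0\big)\le\alpha,\qquad
|\varpi(\tau)-\varpi(0)-\Omega_0\tau|\le C\sqrt\Lambda\,\tau\qquad\text{for all }\tau\ge0 .
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm3}
There is an absolute constant $\sigma>0$ with the following property. Let $e,\eps,\beta,C$ be as in Theorem \ref{thm2}. For all $M,\alpha>0$ there are $\alpha_0,\eta_0>0$ such that, if $0<\eta\le\eta_0$ and $f$ is a weak solution of \eqref{VP} with
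\begin{equation*}
f(0)\le M,\qquad f(0)=0\ \text{ outside }\{H_0<0,\ 3/4\le I\le3/2\},\qquad \dist(f(0),\mathcal M)\le\alpha_0,
\end{equation*}
then there is a continuous function $\varpi$ with
\begin{equation*}
\dist\big(f(t)\circ\mathcal R_{\varpi(t)},\mathcal M_0\big)\le\alpha,\qquad
|\varpi(t)-\varpi(0)-\Omega_0\eta t|\le C\sqrt\Lambda\,\eta t+\alpha
\end{equation*}
for all $0\le t\le\eta^{-1-\sigma}$.
\end{theorem}

\begin{remark}
We comment on the content of these theorems.
\begin{itemize}
\item Since $\omega>0$, self-gravity makes a thin ring precess in the prograde direction, as observed in \cite{JS,Ma}. One has $\omega\to3/(4\pi)$ as $e\to0$. Formula (iv) plays the role of Kelvin's formula for the speed of a thin vortex ring.
\item For an oblate planet, $\eta\beta$ is the dimensionless quadrupole moment at the ring. Theorem \ref{thm1} requires the mass of the ring to exceed a constant times $\eps^2$ times this moment. This is the scaling predicted in \cite{GT} when the spreads in semi-major axis and in eccentricity are both of order $\eps$.
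\item Theorem \ref{thm1} is a three-dimensional counterpart of the concentration predicted in \cite{TT}. We use a quadratic Casimir functional in place of the entropy, and constrained maximizers in place of global ones.
\item The interval in Theorem \ref{thm3} contains of the order of $\eta^{-\sigma}$ precession periods. Particles may escape or pass arbitrarily close to the central body. The proof gives $\sigma=1/6480$, which we have not tried to improve.
\end{itemize}
We do not prove that $\mathcal M_0$ is a single point, so stability refers to the set $\mathcal M$. Nor do we treat stability when $|\beta|\gg\Lambda$ or when \eqref{cond} fails. Wide discs and collisions between particles, which matter in dense planetary rings \cite{Lo}, are outside the scope of this paper.
\end{remark}

The rings are found by maximizing a conserved functional over densities supported near $\mathcal O$. The use of a penalized energy on an auxiliary domain, and the estimate of the support by comparing the potential with the Lagrange multiplier, are techniques from the desingularization of vortices; see Turkington \cite{Tu} and Cao and Zhan \cite{CZ}. Here no elliptic equation is available on $Y$. It is replaced by a uniform expansion of the interaction of two confocal ellipses, which may cross or touch (Lemma \ref{le2}). The passage from maximality to stability by compactness follows \cite{Bu,GR}; see \cite{CW} for vortices with a support constraint. For Theorem \ref{thm3} we do not compare solutions of \eqref{VP} and \eqref{sec}, since they may separate exponentially in $\tau$. We show instead that the functional is almost conserved by \eqref{VP}. This rests on a mixing estimate related to velocity averaging \cite{GLPS}, which needs no smoothness of $f$ and is uniform in time.

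\section{Eccentric Rings and Proof of Theorem \ref{thm1}}

The proof is divided into a sequence of lemmas. The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $e$ and $V$. We write $\|\cdot\|_p$ for $L^p$ norms, $B_r$ for the ball $\{|x|\le r\}$ in $\R^3$, $\rho_f=\int f\,dv$ and $\log_+=\max\{\log,0\}$. Primed quantities refer to the orbit $y'$. The facts about Kepler orbits that we use are collected in Lemma \ref{app}.

Let $\Gamma_y\subset B_8$ be the curve traced by the orbit $y$, and let $\nu_y$ be the probability measure on $\Gamma_y$ given by the time spent. By Lemma \ref{app}(ii),
\begin{equation}\label{avg}
\av\Phi(y)=\int\Phi\,d\nu_y=\frac1{2\pi I^2}\int_0^{2\pi}\Phi(x_y(E))\,|x_y(E)|\,dE\qquad\text{for }\Phi=\Phi(x),
\end{equation}
where $x_y(E)$ and $|x_y(E)|$ are trigonometric polynomials of degree at most one, whose coefficients can locally be chosen smooth in $y$. We put
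\begin{equation*}
\mathcal Kg(y):=\av{U_g}(y)=\int_YK(y,y')g(y')\,dy',\qquad K(y,y')=\iint\frac{d\nu_y(x)\,d\nu_{y'}(x')}{|x-x'|}.
\end{equation*}

\begin{lemma}\label{le1}
If $g$ is any function vanishing outside $\Sigma$, then $\|U_g\|_{W^{2,5/3}(B_9)}\le C\|g\|_2$ and $\|U_g\|_{W^{2,5}(B_9)}\le C\|g\|_\infty$. The operator $\mathcal K$ is compact from $L^2(Y)$ to $C(Y)$ and bounded from $L^\infty(Y)$ to $C^{1,2/5}(Y)$. In particular, if $g_n$ is bounded in $L^\infty(Y)$ and converges weakly to $g$, then $\Theta_{g_n}\to\Theta_g$ in $C^1(Y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{app}(i), the measure of the section $\{v\mid(x,v)\in\Sigma\}$ is an $L^5$ function of $x$ supported in $B_8$. Hence $\|\rho_g\|_5\le C\|g\|_\infty$ and, by H\"older's inequality, $\|\rho_g\|_{5/3}\le C\|g\|_2$. The assertions follow from the Calder\'on--Zygmund inequality, the embeddings $W^{2,5/3}\subset C^{0,1/5}$ and $W^{2,5}\subset C^{1,2/5}$, formula \eqref{avg}, and the Arzel\`a--Ascoli theorem.
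\end{proof}

For $r>0$ let
\begin{equation*}
D_r=\{y\in Y\mid |I-1|\le r,\ |\bL-\ell\bk|\le r\}.
\end{equation*}
Fix $r_0\in(0,1/8)$ so small that $0<|\be|<1$, $L_3>0$ and $\bL\cdot\bL'>0$ for all $y,y'\in D_{2r_0}$. Then $(I,\bL,\arg(e_1+ie_2))$ are smooth coordinates on $D_{2r_0}$. For $y\in D_{2r_0}$, the density of $\nu_y$ with respect to arc length is
\begin{equation*}
\lambda_y(x)=\frac1{2\pi I^3|v|}=\frac1{2\pi I^3}\Big(\frac2{|x|}-\frac1{I^2}\Big)^{-1/2}.
\end{equation*}
In terms of the eccentric anomaly, $d\nu_y=(1-|\be|\cos E)\,dE/2\pi$, and the element of arc length is $I^2(1-|\be|^2\cos^2E)^{1/2}dE$. Therefore
\begin{equation*}
w(y):=\int\lambda_y\,d\nu_y=\frac1{4\pi^2I^2}\int_0^{2\pi}\frac{1+|\be|^2\cos^2E}{\sqrt{1-|\be|^2\cos^2E}}\,dE .
\end{equation*}
This is a smooth positive function of $(I,|\bL|)$, equal to $w_0$ on $\mathcal O$. It is the coefficient of the singularity of $K$.

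\begin{lemma}\label{le2}
If $y'\in D_{r_0}$, $y\in Y\setminus\{y'\}$ and $L_3(y)\ge0$, then
\begin{equation}\label{ker}
K(y,y')=2w(y')\log\frac1{|y-y'|}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $x\in B_8\setminus\Gamma_{y'}$, let $\hat x$ be a nearest point of $\Gamma_{y'}$, and put $\varrho(x)=|x-\hat x|$. Parametrize $\Gamma_{y'}$ by arc length as $X(s)$, with $X(0)=\hat x$. Since $x-\hat x$ is orthogonal to $X'(0)$, we have $|x-X(s)|=\sqrt{\varrho^2+s^2}+O(s^2)$. So for a small fixed $s_0$,
\begin{equation*}
\frac{\lambda_{y'}(X(s))}{|x-X(s)|}=\frac{\lambda_{y'}(\hat x)}{\sqrt{\varrho^2+s^2}}+O(1),\qquad |s|\le s_0 .
\end{equation*}
On the rest of the ellipse, $|x-X(s)|\ge\frac12|\hat x-X(s)|\ge c$. Hence
\begin{equation}\label{wire}
\int\frac{d\nu_{y'}(x')}{|x-x'|}=2\lambda_{y'}(\hat x)\log\frac1{\varrho(x)}+O(1).
\end{equation}

\emph{Step 2.} The ellipse $\Gamma_{y'}$ is the zero set of the Lipschitz map
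\begin{equation*}
F(x)=\big(\bL'\cdot x,\ |x|+\be'\cdot x-|\bL'|^2\big)\in\R^2,
\end{equation*}
so $|F|\le C\varrho$. Put $d=|y-y'|$ and $m=\max_{\Gamma_y}|F|$. We claim that $m\ge cd$.

Suppose first that $y\in D_{2r_0}$. On $\Gamma_y$ we have $|x|=|\bL|^2-\be\cdot x$, so $F$ agrees there with the affine map
$\big(\bL'\cdot x,\ (\be'-\be)\cdot x+|\bL|^2-|\bL'|^2\big)$.
The convex hull of $\Gamma_y$ contains a disc of radius $c$ about the origin in the plane $\bL^\perp$. If $\Pi$ is the projection on this plane, it follows that
\begin{equation*}
|\Pi\bL'|+|\Pi(\be'-\be)|+\big||\bL|^2-|\bL'|^2\big|\le Cm .
\end{equation*}
Since $\bL\cdot\bL'>0$, this gives $|\bL-\bL'|\le Cm$. The identity $(\be'-\be)\cdot\bL=\be'\cdot(\bL-\bL')$ then gives $|\be-\be'|\le Cm$. As $I^2=|\bL|^2/(1-|\be|^2)$, we obtain $d\le Cm$.

The remaining pairs $(y,y')$ lie in a compact set on which $y\ne y'$ and $L_3(y)\ge0$. There $m$ is continuous and does not vanish. Indeed, $\Gamma_y\subset\Gamma_{y'}$ only if $y$ is $y'$ or $y'$ traversed backwards, and the latter orbit has $L_3<0$. The claim is proved.

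\emph{Step 3.} One component $P(E)$ of $F(x_y(E))$ satisfies $\|P\|_\infty\ge cd$. The function $\exp(iE)P(E)$ is a polynomial of degree at most two in $\exp(iE)$. We factorize it and use $|\exp(iE)-z|\ge(1+|z|)\,|\sin\frac{E-\arg z}2|$ for each root $z$. This yields $E_1,E_2$ such that
\begin{equation*}
cd\,\Big|\sin\frac{E-E_1}2\,\sin\frac{E-E_2}2\Big|\le\varrho(x_y(E))\le Cd ,
\end{equation*}
where the upper bound comes from the smooth dependence of $x_y$ on $y$. Consequently,
\begin{equation}\label{mahler}
\int\Big|\log\frac{\varrho}{d}\Big|\,d\nu_y\le C .
\end{equation}
Now integrate \eqref{wire} against $\nu_y$. If $y\notin D_{2r_0}$, then $d\ge c$, and both sides of \eqref{ker} are bounded. If $y\in D_{2r_0}$, then $\lambda_{y'}(\hat x)=\lambda_y(x)+O(d)$ on $\Gamma_y$, and \eqref{mahler} gives $K=(2w(y)+O(d))\log(1/d)+O(1)$. Since $w(y)=w(y')+O(d)$, this is \eqref{ker}.
\end{proof}

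From now on $0<\eps\le c_0$ and $|\beta|\le c_0\eps^{-2}$. By decreasing $c_0$ we can make both $\delta$ and $\eps/\delta$ as small as we wish. We assume $\delta\le r_0$ and write $D=D_\delta$.

\begin{lemma}\label{le3}
There are numbers $a$ and $h_*$, with $|a|\le C\delta^{-2}$, such that
\begin{equation*}
\Lambda w+\beta\av V+a(I-1)+\Omega_0(L_3-\ell)=h_*+O(1)\qquad\text{on }D .
\end{equation*}
\end{lemma}

\begin{proof}
The function $h=\Lambda w+\beta\av V$ has $C^2$ norm at most $C\delta^{-2}$ on $D_{r_0}$. In our coordinates, the reflection in the plane $x_3=0$ only changes the sign of $(L_1,L_2)$. Since $h$ is invariant under it, $\partial_{L_1}h=\partial_{L_2}h=0$ on $\mathcal O$. By invariance under $\mathcal R_\phi$, the functions $h$, $\partial_Ih$ and $\partial_{L_3}h$ are constant on $\mathcal O$. The last one equals $-\Omega_0$, and we call the first two $h_*$ and $-a$. Taylor's formula in $(I,\bL)$ gives the result.
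\end{proof}

\subsection{Variational problem}
Let $Q(I)=a(I-1)-\eps^{-2}(I-1)^2$. For $g\in L^2(Y)$ put
\begin{equation*}
\bL[g]=\int\bL g\,dy,\qquad \mathcal H(g)=\frac12\int g\,\mathcal Kg\,dy+\beta\int\av Vg\,dy,
\end{equation*}
\begin{equation*}
\mathcal F(g)=\mathcal H(g)+\int Q(I)g\,dy+\Omega_0(L_3[g]-\ell)-\frac{A}{\delta^2}\big|\bL[g]-\ell\bk\big|^2,\qquad
\mathcal E(g)=\mathcal F(g)-\frac{\eps^5}2\|g\|_2^2 .
\end{equation*}
The constant $A\ge1$ will be fixed after Lemma \ref{le5}. The functional $\mathcal F$ is a polynomial of degree two, with derivative
\begin{equation*}
\mathcal F'(g)=\Theta_g+Q(I)+\boldsymbol\Omega_g\cdot\bL,\qquad \boldsymbol\Omega_g:=\Omega_0\bk-\frac{2A}{\delta^2}\big(\bL[g]-\ell\bk\big).
\end{equation*}
By Lemma \ref{le1}, if $g_n\rightharpoonup g$ in $L^2$, then $\mathcal F(g_n)\to\mathcal F(g)$ and $\mathcal F'(g_n)\to\mathcal F'(g)$ uniformly. Moreover, for $g\ge0$ with $\int g\le2$, the value $\mathcal F(g)$ grows at most linearly in $\|g\|_2$. For such $g$, a lower bound on $\mathcal E(g)$ therefore gives an upper bound on $\|g\|_2$.

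Let $\mathcal A$ be the set of probability densities in $L^2(Y)$ that vanish outside $D$. Define
\begin{equation*}
\mathcal E_*=\sup_{\mathcal A}\mathcal E,\qquad \mathcal M=\{g\in\mathcal A\mid\mathcal E(g)=\mathcal E_*\}.
\end{equation*}

\begin{lemma}\label{le4}
The set $\mathcal M$ is nonempty, compact in $L^2(Y)$ and invariant under all $\mathcal R_\phi$. For each $g\in\mathcal M$ there is $\mu_g\in\R$ such that
\begin{equation}\label{EL}
g=\eps^{-5}(\psi_g)_+\ \ \text{a.e. in }D,\qquad\text{where }\ \psi_g:=\mathcal F'(g)-\mu_g\in C(Y).
\end{equation}
\end{lemma}

\begin{proof}
A maximizing sequence is bounded in $L^2$, so a subsequence converges weakly to some $g\in\mathcal A$. Since $\mathcal E$ is weakly upper semicontinuous, $g\in\mathcal M$. Then the $L^2$ norms converge, so the convergence is strong. This proves existence and compactness. The invariance is clear.

Let $g\in\mathcal M$, $u=\mathcal F'(g)-\eps^5g$ and $\mu_g=\int ug\,dy$. Since $\mathcal A$ is convex, $\int u\tilde g\,dy\le\mu_g$ for all $\tilde g\in\mathcal A$. Under $(a2)$ the function $u$ is itself symmetric, so in both cases $u\le\mu_g$ a.e.\ in $D$. By the definition of $\mu_g$, equality holds a.e.\ on $\{g>0\}$. This is \eqref{EL}.
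\end{proof}

\subsection{Asymptotic behavior}
To obtain a solution of \eqref{sec} from \eqref{EL}, we must show that the support of $g$ does not reach $\partial D$, and that $\boldsymbol\Omega_g$ is parallel to $\bk$. We measure the spread of $g$ by
\begin{equation*}
S_g(y)=\int\log_+\frac{|y-y'|}{\eps}\,g(y')\,dy' .
\end{equation*}
Since $Y$ has dimension five, the Cauchy--Schwarz inequality gives
\begin{equation}\label{near}
\int\log_+\frac\eps{|y-y'|}\,g(y')\,dy'\le C\eps^{5/2}\|g\|_2\qquad\text{for all }y\in Y .
\end{equation}

\begin{lemma}\label{le5}
There is $C_0$, independent of $A$, such that if $A\eps^2\le\delta^2$, then every $g\in\mathcal M$ satisfies
\begin{equation*}
\int S_g\,g\,dy+\frac1{\eps^2}\int(I-1)^2g\,dy+\frac A{\delta^2}\big|\bL[g]-\ell\bk\big|^2+\eps^5\|g\|_2^2\le C_0 .
\end{equation*}
\end{lemma}

\begin{proof}
By Lemmas \ref{le2} and \ref{le3}, every $g\in\mathcal A$ satisfies
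\begin{equation}\label{exp}
\begin{split}
\mathcal E(g)-h_*={}&\iint w(y')\log\frac\eps{|y-y'|}\,g(y)g(y')\,dydy'-\frac1{\eps^2}\int(I-1)^2g\,dy\\
&-\frac A{\delta^2}\big|\bL[g]-\ell\bk\big|^2-\frac{\eps^5}2\|g\|_2^2+O(1).
\end{split}
\end{equation}
Consider the uniform probability density on a ball of radius $\eps$ centred at a point of $\mathcal O$. It is symmetric, and it belongs to $\mathcal A$ because $\eps/\delta$ is small. For this density each term on the right of \eqref{exp} is bounded. Thus $\mathcal E_*\ge h_*-C$.

On the other hand, by \eqref{near} the double integral in \eqref{exp} is at most
$-c\int S_gg\,dy+\frac14\eps^5\|g\|_2^2+C$.
Inserting both bounds in \eqref{exp} for $g\in\mathcal M$ proves the lemma.
\end{proof}

We now fix $A=\max\{1,\ 4C_0,\ (\omega+|\omega_V|)/\ell\}$, and take $c_0$ so small that $A\eps^2\le\delta^2$. Then
\begin{equation}\label{LO}
\big|\bL[g]-\ell\bk\big|\le\frac\delta2,\qquad |\boldsymbol\Omega_g-\Omega_0\bk|\le\frac A\delta\qquad\text{for all }g\in\mathcal M .
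\end{equation}

\begin{lemma}\label{le6}
If $c_0$ is small enough, then every $g\in\mathcal M$ satisfies
\begin{equation*}
g\le C\eps^{-5},\qquad \operatorname{diam}(\supp g)\le C\eps,\qquad \supp g\subset D_{3\delta/4}.
\end{equation*}
Moreover $0\le\psi_g\le C$, $S_g\le C$ and $|I-1|\le C\eps$ on $\supp g$.
\end{lemma}

\begin{proof}
Put $\bar w=\int wg\,dy$. By Lemmas \ref{le2} and \ref{le5} and by \eqref{near},
\begin{equation}\label{Kg}
\mathcal Kg(y)=2\Lambda\bar w-2\int w(y')\log_+\frac{|y-y'|}\eps\,g(y')\,dy'+O(1)\qquad\text{whenever }L_3(y)\ge0 .
\end{equation}
By Lemma \ref{le3} and \eqref{LO},
\begin{equation}\label{rest}
\beta\av V+a(I-1)+\boldsymbol\Omega_g\cdot(\bL-\ell\bk)=h_*-\Lambda w+O(1)\qquad\text{on }D .
\end{equation}
The term $\Lambda w$ does not have bounded oscillation on $D$, but it is controlled by $S_g$. Indeed, let $y,y'\in D$ and $s=\min\{\delta,|y-y'|\}$. Then $|w(y)-w(y')|\le Cs$, and
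\begin{equation*}
\Lambda s=s\log\frac s\eps+s\log\frac1s\le\delta\log_+\frac{|y-y'|}\eps+1 .
\end{equation*}
Hence $\Lambda|w-\bar w|\le C\delta S_g+C$ on $D$. We add \eqref{Kg} and \eqref{rest} and use that $\delta$ is small. This gives a constant $b_g$ such that
\begin{equation}\label{two}
b_g-CS_g-C\le\psi_g+\frac{(I-1)^2}{\eps^2}\le b_g-cS_g+C\qquad\text{on }D .
\end{equation}

Integrate the first inequality against $g$. Since $\int\psi_gg\,dy=\eps^5\|g\|_2^2$, Lemma \ref{le5} yields $b_g\le C$. On $\supp g$ we have $\psi_g\ge0$, so the second inequality bounds $\psi_g$, $S_g$ and $|I-1|/\eps$ there. In particular $g\le C\eps^{-5}$.

For $y\in\supp g$ and $R>1$, the mass of $g$ at distance more than $R\eps$ from $y$ is at most $S_g(y)/\log R\le C/\log R$. Fix $R$ so that this is less than $1/2$. Then any two balls of radius $R\eps$ centred in $\supp g$ intersect, and so $\operatorname{diam}(\supp g)\le2R\eps$. It follows that $|\bL-\bL[g]|\le C\eps$ on $\supp g$. By \eqref{LO}, $\supp g\subset D_{3\delta/4}$ once $\eps/\delta$ is small.
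\end{proof}

\begin{lemma}\label{le7}
For every $g\in\mathcal M$, the vectors $\bL[g]$ and $\boldsymbol\Omega_g$ are parallel to $\bk$.
\end{lemma}

\begin{proof}
It suffices to consider $\bL[g]$. Under $(a2)$ the assertion follows from the symmetry of $g$. Under $(a1)$, Lemma \ref{le6} shows that $g\circ\mathcal R^{-1}\in\mathcal A$ for all $\mathcal R\in SO(3)$ near the identity. We have
\begin{equation*}
0\ge\mathcal E(g\circ\mathcal R^{-1})-\mathcal E(g)=\Big(\Omega_0+\frac{2A\ell}{\delta^2}\Big)\,\bk\cdot\big(\mathcal R\bL[g]-\bL[g]\big).
\end{equation*}
The first factor is positive, since $|\Omega_0|\le(\omega+|\omega_V|)\delta^{-2}\le A\ell\delta^{-2}$. Differentiating in $\mathcal R$ gives $\bL[g]\times\bk=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $g\in\mathcal M$ and write $\boldsymbol\Omega_g=\Omega_g\bk$. Properties (ii) and (iv) follow from \eqref{EL}, \eqref{LO} and Lemma \ref{le6}. For (iii), let $y_g$ have $I=1$, $\bL=\bL[g]$, and the same angular coordinate as some point of $\supp g$, and use \eqref{LO} and Lemmas \ref{le6} and \ref{le7}.

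Since $g$ is bounded, $\psi_g\in C^1(Y)$ by Lemma \ref{le1}. Since $\supp g$ lies in the interior of $D$, \eqref{EL} shows that $g$ is Lipschitz on $Y$ and that $\{g,\psi_g\}=0$ a.e. That is,
\begin{equation*}
\{g,\Theta_g\}=-\Omega_g\{g,L_3\}.
\end{equation*}
The function $L_3$ generates the rotations $\mathcal R_\phi$, and these commute with the map $g\mapsto\Theta_g$. Hence $g\circ\mathcal R_{-\Omega_g\tau}$ solves \eqref{sec}, almost everywhere and in the weak sense. This proves (i).
\end{proof}

\section{Stability and Proofs of Theorems \ref{thm2} and \ref{thm3}}

We first check \eqref{cond} for $e\le0.93$. Put $u=e^2\cos^2E$ in \eqref{w0}. The ratio of the integrands of $(1-\ell)\omega$ and $w_0$ is
\begin{equation*}
\frac{\ell}{(1+\ell)(1-u)}\cdot\frac{u(3-u)}{1+u}\le\frac1{\ell(1+\ell)},
\end{equation*}
because $1-u\ge\ell^2$ and $u(3-u)\le1+u$. If $e\le0.93$, then $\ell>0.367$ and $\ell(1+\ell)>1/2$, as required.

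In the rest of this section we assume \eqref{cond}, $\eps\le c_1$ and $|\beta|\le c_1\Lambda$, with $c_1\le\min\{1,c_0\}$. Constants denoted by $C^*$ may also depend on $\eps$, $\beta$ and $M$. They never depend on $\eta$, on time, or on the solution.

\subsection{Local maximality}
A perturbed solution need not stay in $D$. We therefore show that moving a little mass out of $D$ lowers $\mathcal E$.

\begin{lemma}\label{le8}
If $c_1$ is small enough, then $\psi_g\le-1$ on $Y\setminus D$ for all $g\in\mathcal M$.
\end{lemma}

\begin{proof}
Now $\delta$ is comparable to $\Lambda^{-1/2}$. Thus $|a|\le C\Lambda$, $\bar w=w_0+O(\Lambda^{-1/2})$ and $\Omega_g=\omega\Lambda+O(|\beta|+\sqrt\Lambda)$. Choose $y_0\in\supp g$. By Lemma \ref{le6} and \eqref{Kg}, at $y_0$ we have
\begin{equation*}
\psi_g\le C,\qquad |Q|\le C,\qquad |L_3-\ell|\le\delta,\qquad \mathcal Kg\ge2w_0\Lambda-C\sqrt\Lambda .
\end{equation*}
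On $Y$ we have $|L_3-L_3/I|\le|I-1|$ and $C\Lambda|I-1|-\eps^{-2}(I-1)^2\le C$. Estimating $\psi_g(y)-\psi_g(y_0)$, we therefore get
\begin{equation*}
\psi_g(y)\le\mathcal Kg(y)-2w_0\Lambda+\omega\Lambda\Big(\frac{L_3}I-\ell\Big)+C\big(|\beta|+\sqrt\Lambda\big).
\end{equation*}

Let $y\notin D$ and $L_3\ge0$. The distance from $y$ to $\supp g$ is at least $c\delta$, so $\mathcal Kg(y)\le C\log\Lambda$ by Lemma \ref{le2}. Also $L_3/I\le1$. If instead $L_3<0$, we note that reversing an orbit does not change $\nu_y$. Hence \eqref{Kg} gives $\mathcal Kg(y)\le2w_0\Lambda+C\sqrt\Lambda$. In both cases
\begin{equation*}
\psi_g(y)\le-\Lambda\min\{2w_0-(1-\ell)\omega,\ \ell\omega\}+C\big(c_1\Lambda+\sqrt\Lambda\big).
\end{equation*}
By \eqref{cond}, this is at most $-1$ for small $c_1$.
\end{proof}

The numbers $c_1$, $\eps$ and $\beta$ are now fixed. Put $m(g)=\int_{Y\setminus D}g\,dy$.

\begin{lemma}\label{le9}
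There is $m_0>0$ with the following property. If $g_n\ge0$, $\int g_n\to1$, $m(g_n)\le m_0$ and $\liminf\mathcal E(g_n)\ge\mathcal E_*$, then a subsequence of $g_n$ converges in $L^2$ to an element of $\mathcal M$.
\end{lemma}

\begin{proof}
We claim that, for some $m_0>0$, every probability density with $m(g)\le m_0$ and $\mathcal E(g)\ge\mathcal E_*$ has $m(g)=0$, and hence belongs to $\mathcal M$. If not, there are probability densities $g_n$ with $\mathcal E(g_n)\ge\mathcal E_*$ and $0<m_n:=m(g_n)\to0$. Along a subsequence $g_n\rightharpoonup g\in\mathcal A$, and $g\in\mathcal M$ by semicontinuity. Put
\begin{equation*}
\tilde g_n=g_n\mathbf 1_D+m_ng\in\mathcal A .
\end{equation*}
Then $\tilde g_n\rightharpoonup g$, and $\tilde g_n-g_n$ has integral zero and $L^1$ norm $2m_n$. Since $\mathcal F$ is quadratic, \eqref{EL} and Lemma \ref{le8} give
\begin{align*}
\mathcal F(\tilde g_n)-\mathcal F(g_n)&=\int\mathcal F'\Big(\frac{\tilde g_n+g_n}2\Big)(\tilde g_n-g_n)\,dy
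=m_n\int\psi_gg\,dy-\int_{Y\setminus D}\psi_gg_n\,dy+o(m_n)\\
&\ge m_n\eps^5\|g\|_2^2+m_n+o(m_n).
\end{align*}
On the other hand,
\begin{equation*}
\frac12\big(\|\tilde g_n\|_2^2-\|g_n\|_2^2\big)\le m_n\int g_ng\,dy+\frac{m_n^2}2\|g\|_2^2=m_n\|g\|_2^2+o(m_n).
\end{equation*}
Thus $\mathcal E(\tilde g_n)\ge\mathcal E_*+m_n+o(m_n)$, which is impossible. The claim follows.

Now let $g_n$ be as in the statement. A subsequence converges weakly to a probability density $g$ with $m(g)\le m_0$ and $\mathcal E(g)\ge\limsup\mathcal E(g_n)\ge\mathcal E_*$. By the claim, $g\in\mathcal M$. Therefore $\mathcal E(g_n)\to\mathcal E(g)$, so $\|g_n\|_2\to\|g\|_2$, and the convergence is strong.
\end{proof}

\begin{lemma}\label{le10}
For each $\alpha_1>0$ there is $\alpha_2>0$ such that the following holds for every $T>0$. Let $g:[0,T]\to L^2(Y)$ be nonnegative and weakly continuous, with
\begin{equation*}
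m(g(0))\le\alpha_2,\qquad \Big|\int g(\tau)\,dy-1\Big|\le\alpha_2,\qquad \mathcal E(g(\tau))\ge\mathcal E_*-\alpha_2\qquad(0\le\tau\le T).
\end{equation*}
Then $\dist(g(\tau),\mathcal M)\le\alpha_1$ and $\mathcal E(g(\tau))\le\mathcal E_*+\alpha_1$ on $[0,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{le9} we can choose $\alpha_2\le m_0$ so that, at every time at which $m(g(\tau))\le m_0$, both conclusions hold and $m(g(\tau))\le m_0/2$. Since $m(g(\tau))$ is continuous, it never exceeds $m_0/2$.
\end{proof}

\subsection{The averaged equation}
The next lemma allows an error in \eqref{sec}, so that it can be used for both theorems.

\begin{lemma}\label{le11}
Let $g:[0,T]\to L^2(Y)$ be weakly continuous, with $0\le g\le M$. Suppose that there is an integrable function $r\ge0$ such that
\begin{equation}\label{approx}
\Big|\int\varphi\,\big(g(\tau_2)-g(\tau_1)\big)\,dy-\int_{\tau_1}^{\tau_2}\!\!\int\{\Theta_g,\varphi\}g\,dyd\tau\Big|\le\|\varphi\|_{C^{1,2/5}}\int_{\tau_1}^{\tau_2}r\,d\tau
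\end{equation}
for all $\varphi\in C^{1,2/5}(Y)$ and $0\le\tau_1<\tau_2\le T$. Put $R=\int_0^Tr\,d\tau$.
\begin{itemize}
\item[(i)] The quantities $\int g(\tau)\,dy$ and $\mathcal F(g(\tau))$ differ from their initial values by at most $C^*R$.
\item[(ii)] For each $\alpha>0$ there is $\alpha_1>0$, independent of $g$, $r$ and $T$, with the following property. If $\dist(g(\tau),\mathcal M)\le\alpha_1$ on $[0,T]$, then $\mathcal Z[g(\tau)]$ has a continuous argument $\varpi(\tau)$, and
\begin{equation*}
\dist\big(g(\tau)\circ\mathcal R_{\varpi(\tau)},\mathcal M_0\big)\le\alpha,\qquad |\varpi(\tau)-\varpi(0)-\Omega_0\tau|\le C\sqrt\Lambda\,\tau+C^*R .
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\varphi=1$ and $\varphi=Q(I)$ the bracket in \eqref{approx} vanishes. By Lemma \ref{app}(v),
\begin{equation*}
\int\{\Theta_g,\bL\}g\,dy=\int x\times\nabla(U_g+\beta V)\,\rho_g\,dx .
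\end{equation*}
The contribution of $U_g$ is zero, because the mutual force is central. That of $V$ is zero under $(a1)$. Under $(a2)$ its third component is zero, while $L_1[g]=L_2[g]=0$ by symmetry. Hence $\bL[g]$ changes by at most $CR$.

For the energy we use the identity
\begin{equation*}
\mathcal H(g(\tau_2))-\mathcal H(g(\tau_1))=\int\varphi\,\big(g(\tau_2)-g(\tau_1)\big)\,dy,\qquad \varphi=\tfrac12\big(\Theta_{g(\tau_1)}+\Theta_{g(\tau_2)}\big).
\end{equation*}
By Lemma \ref{le1}, $\|\varphi\|_{C^{1,2/5}}\le C^*$, and $\tau\mapsto\Theta_{g(\tau)}$ is uniformly continuous in $C^1$. So $\{\Theta_{g(\tau)},\varphi\}\to0$ uniformly for $\tau\in[\tau_1,\tau_2]$ as $\tau_2-\tau_1\to0$. Summing \eqref{approx} over a partition and letting its mesh tend to zero, we see that $\mathcal H$ changes by at most $C^*R$. This proves (i).

(ii) Put $\mathcal T[g]=\int\{\Theta_g,e_1+ie_2\}g\,dy$, and note that $\mathcal Z[g\circ\mathcal R_\phi]=\exp(-i\phi)\mathcal Z[g]$. For $g_*\in\mathcal M$, Theorem \ref{thm1} gives $|\mathcal Z[g_*]|\ge e/2$ (as $c_0$ is small) and $\mathcal T[g_*]=i\Omega_{g_*}\mathcal Z[g_*]$. By Lemma \ref{le1}, $\mathcal T$ is continuous in the $L^2$ topology on bounded subsets of $L^\infty$. Since $\mathcal M$ is compact, we can choose $\alpha_1$ so that $0\le g\le M$ and $\dist(g,\mathcal M)\le\alpha_1$ imply
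\begin{equation*}
|\mathcal Z[g]|\ge\frac e4,\qquad \dist\big(g\circ\mathcal R_{\arg\mathcal Z[g]},\mathcal M_0\big)\le\alpha,\qquad
\Big|\operatorname{Im}\frac{\mathcal T[g]}{\mathcal Z[g]}-\Omega_0\Big|\le\frac{A+1}\delta\le C\sqrt\Lambda .
\end{equation*}
By \eqref{approx}, $\mathcal Z[g(\tau)]$ is absolutely continuous and $|\frac d{d\tau}\mathcal Z-\mathcal T|\le Cr$. It remains to integrate $\varpi'=\operatorname{Im}\big(\mathcal Z^{-1}\frac d{d\tau}\mathcal Z\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A weak solution satisfies \eqref{approx} with $r=0$. By Lemma \ref{le11}(i) and Definition \ref{def}, for $\alpha_0\le1$ we have
\begin{equation*}
\mathcal E(g(\tau))\ge\mathcal E(g(0))\ge\mathcal E_*-C^*\alpha_0,\qquad m(g(0))\le C\alpha_0 .
\end{equation*}
Take $\alpha_1$ from Lemma \ref{le11}(ii), and then $\alpha_2$ from Lemma \ref{le10}. For small $\alpha_0$ both lemmas apply on every interval $[0,T]$, and the theorem follows.
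\end{proof}

\subsection{The full system}
Let $f$ be a weak solution of \eqref{VP} with $f(0)\le M$ and with the support condition of Theorem \ref{thm3}. We show that its orbit average satisfies \eqref{approx} with a small error. Put
\begin{equation*}
\Phi=U_f+\beta V,\qquad \mathcal D\varphi=\bj_f\cdot\nabla_x\varphi+\nabla\Phi\cdot\nabla_v\varphi=\{\Phi-\bj_f\cdot v,\varphi\}.
\end{equation*}
We regard $\Sigma$ as a subset of the compact manifold $X$ of Lemma \ref{app}(iii). On $X$ the Kepler flow is the smooth flow $(I,\zeta)\mapsto(I,\exp(-itI^{-3})\zeta)$.

\begin{lemma}\label{le12}
For all $t\ge0$,
\begin{equation}\label{apriori}
|\bj_f|+\|U_f\|_\infty+\|\Phi\|_{W^{2,5/3}(B_9)}+\|\nabla\Phi\|_{L^2(B_9)}\le C^* .
\end{equation}
If $\varphi\in C^1([t_1,t_2]\times X)$ vanishes near $I=1/2$ and $I=2$, then $\|\mathcal D\varphi(t)\|_1\le C^*\|\varphi(t)\|_{C^1(X)}$ and
\begin{equation}\label{weak}
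\int\varphi f\,dxdv\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(\partial_t\varphi+\{\varphi,H_0\}+\eta\mathcal D\varphi\big)f\,dxdvdt .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\int|v|^2f\,dxdv$. The standard interpolation inequalities
\begin{equation*}
\|\rho_f\|_{5/3}\le CM^{2/5}k^{3/5},\qquad \|U_f\|_\infty\le C\|\rho_f\|_1^{1/6}\|\rho_f\|_{5/3}^{5/6}
\end{equation*}
give $\|U_f\|_\infty\le C^*\sqrt k$. Since $\int|x|^{-1}f\,dxdv=U_f(0)$, the total energy is at least $k/2-C^*\sqrt k-C^*$. Initially it is at most $C^*$, by Lemma \ref{app}(i). Hence $k\le C^*$, and \eqref{apriori} follows from the Calder\'on--Zygmund and Sobolev inequalities.

By Lemma \ref{app}(i) and (iv), for $0<\kappa\le8$,
\begin{equation}\label{small}
\int_{|x|\le\kappa}\big(|\bj_f||\nabla_x\varphi|+|\nabla\Phi||\nabla_v\varphi|\big)\,dxdv\le C^*\|\varphi\|_{C^1}\int_{B_\kappa}\Big(\frac1{|x|^{5/2}}+\frac{|\nabla\Phi|}{|x|}\Big)dx\le C^*\|\varphi\|_{C^1}\kappa^{1/2}.
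\end{equation}
With $\kappa=8$ this bounds $\mathcal D\varphi$. Let $\theta_\kappa(x)=\theta(x/\kappa)$, where $\theta$ is smooth, $0\le\theta\le1$, $\theta=0$ on $B_1$ and $\theta=1$ outside $B_2$. Then $\theta_\kappa\varphi$ has compact support in $\{x\ne0\}$, so \eqref{weak} holds for it. The term containing $\nabla\theta_\kappa$ is bounded by a constant times $\kappa^{-1}\int_{B_{2\kappa}}|x|^{-1}dx$, which tends to zero with $\kappa$. Dominated convergence gives \eqref{weak}.
\end{proof}

Choose $\chi,\chi_1\in C_c^\infty((1/2,2))$ with values in $[0,1]$, such that $\chi=1$ on $[3/4,3/2]$ and $\chi_1=1$ on $\supp\chi$. We regard them as functions of $I$, extended by zero outside $\Sigma$. Define
\begin{equation*}
\bar f=\chi\av f,\qquad f^\sharp=\chi_1\,(f-\av f),\qquad n(t)=\int(1-\chi)f\,dxdv,\qquad N(t)=\big\||x|^4f^\sharp(t)\big\|_{H^{-5}(\R^6)} .
\end{equation*}
Then $0\le\bar f\le M$, $|f^\sharp|\le M$, $N\le C^*$, $n(0)=0$, and
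\begin{equation}\label{dec}
f-\bar f=\chi f^\sharp+(1-\chi)f .
\end{equation}
Because the orbital period depends on $I$, the quantity $N$ is small at most times.

\begin{lemma}\label{le13}
Let $T=\eta^{-2/5}$. Then $\int_t^{t+T}N(s)^2ds\le C^*$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^1(X)$ vanish near $I=1/2$ and $I=2$, and suppose $\av\varphi=0$. Put $\varphi_s(I,\zeta)=\varphi(I,\exp(-isI^{-3})\zeta)$. For $0\le s\le T$ we have $\|\varphi_s\|_{C^1}\le CT\|\varphi\|_{C^1}$. Apply \eqref{weak} on $[t,t+s]$ to the function $t'\mapsto\varphi_{t+s-t'}$. The first two terms on the right cancel, so
\begin{equation}\label{free}
\Big|\int\varphi f(t+s)\,dxdv-\int\varphi_sf(t)\,dxdv\Big|\le C^*\eta T^2\|\varphi\|_{C^1}.
\end{equation}
Expand $\varphi$ in a Fourier series along the orbits. The mode $k=0$ is absent, and the $k$-th mode is bounded by $C\|\varphi\|_{C^1}/|k|$. Since $f\le M$, it follows that
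\begin{equation*}
\int\varphi_sf(t)\,dxdv=\sum_{k\ne0}\int_{1/2}^2\exp(iksI^{-3})\,a_k(I)\,dI,\qquad |a_k|\le\frac{C^*}{|k|}\|\varphi\|_{C^1}.
\end{equation*}
By Plancherel's theorem in the variable $I^{-3}$, the norm of the $k$-th term in $L^2(\R,ds)$ is at most $C^*|k|^{-3/2}\|\varphi\|_{C^1}$. We sum over $k$, and use \eqref{free} and $\eta T^{5/2}=1$, to obtain
\begin{equation}\label{mix}
\int_0^T\Big|\int\varphi f(t+s)\,dxdv\Big|^2ds\le C^*\|\varphi\|_{C^1}^2 .
\end{equation}

For $\xi\in\R^6$ let $u_\xi=|x|^4\exp(-i\xi\cdot(x,v))$. By Lemma \ref{app}(iv), its derivatives with respect to $(I,\zeta)$ are bounded by $C(1+|\xi|)|x|$. So $u_\xi$ extends by zero to a $C^1$ function on $X$, with norm at most $C(1+|\xi|)$. Take $\varphi=\chi_1(u_\xi-\av{u_\xi})$ in \eqref{mix}. Then $\int\varphi f=\int u_\xi f^\sharp$ is the Fourier transform of $|x|^4f^\sharp$ at $\xi$. We multiply by $(1+|\xi|^2)^{-5}$ and integrate in $\xi$. The lemma follows, since $(1+|\xi|^2)^{-4}$ is integrable on $\R^6$.
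\end{proof}

The norm $N$ is very weak, but a power of it controls the integrals that we need. Let $\gamma=1/324$.

\begin{lemma}\label{le14}
Let $G=b(x)B(x,v)$, where $B$ vanishes outside $\Sigma$. Suppose that, for all $\kappa\in(0,8]$,
\begin{equation*}
\|b\|_{W^{1,5/3}(B_9)}\le C^*,\qquad \|B\|_{C^{0,2/5}(\{|x|\ge\kappa\})}\le C^*\kappa^{-4},\qquad \int_{|x|\le\kappa}|G|\,dxdv\le C^*\kappa^{1/2}.
\end{equation*}
Then $|\int Gf^\sharp\,dxdv|\le C^*N^\gamma$.
\end{lemma}

\begin{proof}
Since $\|G\|_1\le C^*$, we may assume $0<N<1$. For $\kappa\in(0,1)$ put $G_\kappa=\theta_\kappa|x|^{-4}G$. This is the product of $b$ and a function with $C^{0,2/5}$ norm at most $C^*\kappa^{-9}$, supported in $\{|x|\le8,\ |v|^2\le2/\kappa\}$. Hence
\begin{equation*}
\|G_\kappa\|_2\le C^*\kappa^{-11},\qquad \|G_\kappa(\cdot+z)-G_\kappa\|_1\le C^*\kappa^{-11}|z|^{2/5}\quad\text{for }z\in\R^6,\ |z|\le1 .
\end{equation*}
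The mollification of $G_\kappa$ at scale $h\le1$ therefore has $H^5$ norm at most $C^*\kappa^{-11}h^{-5}$, and it differs from $G_\kappa$ by at most $C^*\kappa^{-11}h^{2/5}$ in $L^1$. Consequently
\begin{equation*}
\Big|\int Gf^\sharp\Big|\le C^*\kappa^{1/2}+\Big|\int G_\kappa\,|x|^4f^\sharp\Big|\le C^*\big(\kappa^{1/2}+\kappa^{-11}h^{2/5}+\kappa^{-11}h^{-5}N\big).
\end{equation*}
Choose $h=\kappa^{30}$ and $\kappa=N^{1/162}$.
\end{proof}

\begin{lemma}\label{le15}
For $\varphi\in C^{1,2/5}(Y)$, the function $t\mapsto\int\varphi\bar f\,dy$ is Lipschitz, and for almost every $t$
\begin{equation*}
\Big|\frac d{dt}\int\varphi\bar f\,dy-\eta\int\{\Theta_{\bar f},\varphi\}\bar f\,dy\Big|\le C^*\eta\big(N^{\gamma/2}+n^{1/2}\big)\|\varphi\|_{C^{1,2/5}},\qquad |n'|\le C^*\eta N^\gamma .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\|\varphi\|_{C^{1,2/5}}\le1$. Applying \eqref{weak} to $\chi\varphi$, we get
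\begin{equation*}
\frac1\eta\frac d{dt}\int\varphi\bar f\,dy=\int\mathcal D(\chi\varphi)\av f\,dxdv+\int\mathcal D(\chi\varphi)f^\sharp\,dxdv .
\end{equation*}
Each term of $\mathcal D(\chi\varphi)$ is the product of a component of $\bj_f$ or $\nabla\Phi$ and a first derivative of $\chi\varphi$. It satisfies the hypotheses of Lemma \ref{le14}, by \eqref{apriori}, \eqref{small} and Lemma \ref{app}(iv). So the last integral is bounded by $C^*N^\gamma$.

In the first integral write $\Phi=(U_{\bar f}+\beta V)+U_{f-\bar f}$. Since $\av v=0$ and $\chi$ commutes with functions on $Y$, Lemma \ref{app}(v) gives
\begin{equation}\label{split}
\int\mathcal D(\chi\varphi)\av f\,dxdv=\int\{\Theta_{\bar f},\varphi\}\bar f\,dy+\int\nabla U_{f-\bar f}\cdot\nabla_v(\chi\varphi)\av f\,dxdv .
\end{equation}
As in \eqref{small}, the last integral is bounded by $C^*\|\nabla U_{f-\bar f}\|_{L^2(B_8)}$. We estimate this norm by means of \eqref{dec}. By Lemmas \ref{le1} and \ref{le14} with $b=U_{\chi f^\sharp}$ and $B=\chi$, and by \eqref{apriori},
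\begin{equation*}
\|\nabla U_{\chi f^\sharp}\|_2^2=4\pi\int U_{\chi f^\sharp}\,\chi f^\sharp\,dxdv\le C^*N^\gamma,\qquad
\|\nabla U_{(1-\chi)f}\|_2^2\le4\pi\|U_f\|_\infty\,n\le C^*n .
\end{equation*}
This proves the first inequality.

For $\varphi=1$ the right side of \eqref{split} vanishes. Indeed, by Lemma \ref{app}(v) its last integral is zero if $U_{f-\bar f}$ is replaced by any smooth function of $x$, and that integral is continuous on $H^1(B_8)$. Since $n=1-\int\bar f\,dy$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\sigma=\gamma/20$ and $t_*=\eta^{-1-\sigma}$. Lemma \ref{le13} gives $\int_0^{t_*}N^2dt\le C^*\eta^{2/5}t_*$. By H\"older's inequality,
\begin{equation*}
\eta\int_0^{t_*}N^\gamma dt\le C^*\eta^{\gamma/5-\sigma}=C^*\eta^{3\sigma},\qquad \eta\int_0^{t_*}N^{\gamma/2}dt\le C^*\eta^{\gamma/10-\sigma}=C^*\eta^{\sigma}.
\end{equation*}
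Hence $n\le C^*\eta^{3\sigma}$ on $[0,t_*]$, by Lemma \ref{le15}. The same lemma shows that $g(\tau)=\bar f(\tau/\eta)$ satisfies \eqref{approx} on $[0,\eta^{-\sigma}]$, with
\begin{equation*}
R=C^*\eta\int_0^{t_*}\big(N^{\gamma/2}+n^{1/2}\big)dt\le C^*\eta^{\sigma/2}.
\end{equation*}

Averaging is an orthogonal projection in $L^2(\Sigma)$. Therefore $\dist(\bar f(0),\mathcal M)\le\alpha_0$, and so $m(\bar f(0))\le C\alpha_0$. Also, by \eqref{dec},
\begin{equation*}
\|f(0)\|_2^2\ge\|f\|_2^2\ge\|\bar f\|_2^2+\|\chi f^\sharp\|_2^2+\|(1-\chi)f\|_2^2\ge\|\bar f\|_2^2+\tfrac12\|f-\bar f\|_2^2 .
\end{equation*}
Together with Lemma \ref{le11}(i), this gives for $0\le t\le t_*$ and $\alpha_0\le1$
\begin{equation}\label{final}
\mathcal E(\bar f(t))-\frac{\eps^5}4\|f(t)-\bar f(t)\|_2^2\ge\mathcal F(\bar f(0))-\frac{\eps^5}2\|f(0)\|_2^2-C^*R\ge\mathcal E_*-C^*\big(\alpha_0+\eta^{\sigma/2}\big).
\end{equation}

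Take $\alpha_1\le\eps^5\alpha^2/32$ so small that Lemma \ref{le11}(ii) holds with $\alpha/2$ in place of $\alpha$. Take $\alpha_2\le\alpha_1$ from Lemma \ref{le10}. If $\alpha_0$ and $\eta_0$ are small, then the right side of \eqref{final} is at least $\mathcal E_*-\alpha_2$, and Lemma \ref{le10} applies to $g$. Thus $\dist(\bar f(t),\mathcal M)\le\alpha_1$ and $\mathcal E(\bar f(t))\le\mathcal E_*+\alpha_1$ on $[0,t_*]$. Inserting the last bound in \eqref{final}, we get $\|f(t)-\bar f(t)\|_2\le\alpha/2$. Both assertions of the theorem now follow from Lemma \ref{le11}(ii), with $\varpi(t)=\arg\mathcal Z[\bar f(t)]$, provided $\eta_0$ is so small that $C^*R\le\alpha$.
\end{proof}

\section{Appendix}
Here we record the properties of Kepler orbits used above. They follow from the regularizations of Moser \cite{Mo} and of Ligon and Schaaf \cite{LS}; see also \cite{CB}. Let $\mathcal S$ be the manifold of all $p+iq\in\mathbb C^4$ with $p,q\in\R^4$ orthonormal, and let $X=[1/2,2]\times\mathcal S$.

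\begin{lemma}\label{app}
\begin{itemize}
\item[(i)] On $\Sigma$ we have $|x|\le8$ and $|v|^2\le2/|x|$. The section $\{v\mid(x,v)\in\Sigma\}$ has measure at most $C|x|^{-1/2}$.
\item[(ii)] Formula \eqref{avg} holds, with $x_y(E)$ as described there.
\item[(iii)] There is a diffeomorphism $(x,v)\mapsto(I,\zeta)$ of $\Sigma$ onto the complement in $X$ of a closed submanifold of codimension three, which corresponds to $x=0$. It takes Lebesgue measure to a multiple of $I^2dI\,d\zeta$, where $d\zeta$ is the invariant measure of $\mathcal S$. It takes the Kepler flow to $(I,\zeta)\mapsto(I,\exp(-itI^{-3})\zeta)$, and $y$ is a smooth function on $X$.
\item[(iv)] On $\Sigma$,
\begin{gather*}
|\nabla_v(I,\zeta)|\le C|x|^{-1/2},\qquad |\nabla_x(I,\zeta)|\le C|x|^{-2},\qquad |\nabla^2_{x,v}(I,\zeta)|\le C|x|^{-4},\\
|\nabla_{I,\zeta}\,x|\le C|x|^{-1},\qquad |\nabla_{I,\zeta}\,v|\le C|x|^{-3}.
\end{gather*}
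\item[(v)] If $G\in C^1(\Sigma)$ and $\varphi\in C^1(Y)$, then $\av{\{G,\varphi\}}=\{\av G,\varphi\}$ wherever $\bL\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $|v|^2=2/|x|-I^{-2}$.

Moser's variables $p=(p_0,\vec p\,)$ and $q=(q_0,\vec q\,)$ are
\begin{equation}\label{moser}
p=\Big(1-\frac{|x|}{I^2},\ -\frac{|x|v}I\Big),\qquad q=\Big(-\frac{x\cdot v}I,\ \frac x{|x|}-(x\cdot v)v\Big).
\end{equation}
With $z=p+iq$, the map $(x,v)\mapsto(I,z)$ is a diffeomorphism of $\Sigma$ onto $X\cap\{p_0<1\}$, and
\begin{equation}\label{inv}
\bL=I\,\vec p\times\vec q,\quad \be=p_0\vec q-q_0\vec p,\quad x=I^2(\vec q-\be),\quad |x|=I^2(1-p_0),\quad v=-\frac{\vec p}{I(1-p_0)} .
\end{equation}
Along an orbit, the eccentric anomaly $E$ satisfies $dz/dE=-iz$ and $dt/dE=I^3(1-p_0)$. Thus the orbits are the fibres of the smooth circle bundle $X\to Y$. Choose a smooth local section $z_y$, and evaluate \eqref{inv} at $\exp(-iE)z_y$. This defines $x_y(E)$ and proves (ii).

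The Ligon--Schaaf variable is $\zeta=\exp(-iq_0)z$. Since $dq_0/dE=-p_0$, we have $d\zeta/dt=-iI^{-3}\zeta$. The map $z\mapsto\zeta$ is smooth and preserves each fibre, on which it acts as Kepler's map $E\mapsto E-|\be|\sin E$. It is therefore a homeomorphism of $\mathcal S$ with Jacobian $1-p_0$, and it fixes the submanifold $\{p_0=1\}$. Lebesgue measure is invariant under the flow and projects to $dy$. This determines its form on $X$ and proves (iii).

The first three bounds in (iv) follow from \eqref{moser}, from (i), and from $\nabla_vI=I^3v$, $\nabla_xI=I^3x/|x|^3$. By Cramer's rule, the derivative of $\zeta\mapsto z$ is bounded by $C/(1-p_0)\le C/|x|$. With \eqref{inv}, this gives the other two bounds.

Finally, on $\{\bL\ne0\}$ the Hamiltonian flow $\Psi_s$ of $I$ is smooth and $2\pi$-periodic, and it leaves $\varphi$ invariant. Hence $\{G,\varphi\}\circ\Psi_s=\{G\circ\Psi_s,\varphi\}$. Averaging in $s$ gives (v).
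\end{proof}

\end{document}
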